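# Large deviations for Gelfand–Tsetlin patterns for every β and every limiting spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnston and Prochno proved a large deviation principle (LDP) for uniform Gelfand–Tsetlin patterns whose bottom row discretises a compactly supported, absolutely continuous measure of finite free entropy. We prove an LDP for the β-corners process for every β > 0, and more generally whenever nβₙ → ∞. The bottom row need only converge weakly, and its limit may be any probability measure. The rate function is an explicit integral of relative entropies. We also obtain the LDP in the uniform norm and the LDP for Gaussian corners processes.

## 1. Introduction

### 1.1 Setting

Let $\theta=\beta/2>0$. The *β-corners process* with bottom row $\lambda^n=(\lambda^n_1\le\dots\le\lambda^n_n)$ is the random interlacing array $(\lambda^k)_{k\le n}$ defined by

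$$\frac{\prod_{j<k}(z-\lambda^{k-1}_j)}{\prod_{i\le k}(z-\lambda^k_i)}=\sum_{i=1}^k\frac{w^k_i}{z-\lambda^k_i},\qquad k=n,\dots,1,\tag{1}$$

where the $w^k$ are independent Dirichlet$(\theta,\dots,\theta)$ vectors. For $\beta=1,2,4$ it consists of the eigenvalues of the corners of an invariant real, complex or quaternionic matrix. For $\beta=2$ it is the uniform Gelfand–Tsetlin pattern. See [Ba] and [Fo, Ch. 4].

Following [JP], a *compression* is a function $F$ on $\mathbb R\times[0,1]$ such that $F(\cdot,\tau)$ is the distribution function of a measure $\mu_\tau$ of mass $\tau$, and $F(x,\cdot)$ is nondecreasing and 1-Lipschitz. Put
$$\nu_\tau=\mu_\tau/\tau,\qquad \xi_\tau=\partial_\tau F(\cdot,\tau).$$
Let $\mathcal C$ be the set of compressions, and $\mathcal C_\mu$ the subset with *bottom measure* $\mu_1=\mu$. We use the metric
$$d(F,F')=\sup_\tau\int|F-F'|(x,\tau)\,\frac{dx}{1+x^2}.$$
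An array defines a compression by $F^n(x,k/n)=\frac1n\#\{i:\lambda_i^k\le x\}$, interpolated linearly in $\tau$. The *free compression* $F^*\in\mathcal C_\mu$ is characterised by the R-transform identity $R_{\nu^*_\tau}(w)=R_\mu(\tau w)$ [NS, BV].

The free entropy and the compression entropy of [JP] are
$$\chi[\mu]=\frac12\iint\log|x-y|\,d\mu\, d\mu+\frac34,\qquad \mathcal H[F]=-\int_0^1\!\!\int\Sigma(\partial_xF,\partial_\tau F)\,dx\,d\tau,$$
where
$$\Sigma(v,\xi)=v\log\frac{\pi v}{e\sin\pi\xi},\qquad \Sigma(0,\xi)=0.$$
We set $\mathcal H[F]=-\infty$ unless $\mu_\tau$ has a density for a.e. $\tau$. The function $\Sigma$ is lower semicontinuous (lsc). It is convex, because $\Sigma_{vv}>0$ and its Hessian determinant is $\pi^2$.

### 1.2 Previous results

To my knowledge, the best result on large deviations of the whole array is that of Johnston and Prochno [JP, Theorems A and C]. They assume that:

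- $\beta=2$;
- $\mu$ is compactly supported and absolutely continuous, with $\chi[\mu]>-\infty$;
- the bottom row consists of the exact quantiles of $\mu$.

They prove an LDP in an $L^1$ metric with speed $n^2$ and rate $\chi[\mu]-\mathcal H[F]$, whose only zero is $F^*$. They leave open the extensions to measures with atoms and to the GUE [JP, §3].

For general fixed $\beta$ and compactly supported $\mu$, the law of large numbers is proved by Cuenca and Xu [CX]. When $n\beta_n$ has a finite limit, the limit shape is different [BCG]. Related LDPs are known for the diagonal entries when $\beta=1,2$ [BGH]. Guionnet and Huang [GH] prove an LDP for a different, discrete model, the non-intersecting θ-Bernoulli walks, with fixed θ and compactly supported boundary data of bounded density.

### 1.3 New results

Let $X=\{\xi\in L^\infty(\mathbb R):0\le\xi\le1\}$. With the weak* topology it is compact and metrisable. Write $\mathbf 1_+=\mathbf 1_{(0,\infty)}$ and
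$$\kappa(\xi)=\int|\mathbf 1_+-\xi|\,\frac{|x|\,dx}{1+x^2}.$$
If $\kappa(\xi)<\infty$, the Markov–Krein correspondence (Lemma 4) gives a probability measure $\rho[\xi]$ such that, on the upper half-plane $\mathbb C^+$,
$$G_\xi(z):=\int\frac{\rho[\xi](dx)}{z-x}=\frac1z\exp\int\frac{\mathbf 1_+(x)-\xi(x)}{z-x}\,dx.\tag{2}$$
If $\kappa(\xi)=\infty$, put $\rho[\xi]=0$ and $G_\xi=0$. Let $D$ denote relative entropy, with $D(\nu\|0)=\infty$. Define
$$\boxed{\,I(F)=\int_0^1\tau\,D(\nu_\tau\,\|\,\rho_\tau)\,d\tau,\qquad\rho_\tau=\rho[\xi_\tau].\,}$$
Let $I_\mu$ equal $I$ on $\mathcal C_\mu$ and $+\infty$ elsewhere.

**Theorem 1.** *Let $n\theta_n\to\infty$. Suppose the empirical measures of the deterministic bottom rows converge weakly to a probability measure $\mu$ on $\mathbb R$.*

*(a) $F^n$ satisfies the LDP in $(\mathcal C,d)$ with speed $\theta_nn^2$ and good rate function $I_\mu$.*

*(b) Suppose $F^n(\cdot,1)$ converges uniformly, which is automatic if $\mu$ has no atoms. Then the LDP also holds for the uniform norm on $\mathbb R\times[0,1]$, with outer and inner probabilities for non-measurable events.*

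The condition $n\theta_n\to\infty$ cannot be dropped (Section 8.3).

**Theorem 2.** *Let $\mu$ be any probability measure and let $F\in\mathcal C_\mu$.*

*(a) $I(F)=0$ if and only if $F=F^*$.*

*(b) If $I(F)<\infty$, then $\mu_\tau(\{a\})=(\mu(\{a\})-1+\tau)_+$ for all $a$ and $\tau$.*

*(c) If $\int\log(1+|x|)\,d\mu<\infty$, then $\mathcal H[F]=\chi[\mu]-I(F)$ in $[-\infty,\infty)$.*

*(d) For every $\tau$, with hats denoting Fourier transforms,*
$$I(F)\ge\frac12\int_0^\infty|\hat\mu_\tau(p)-\hat\mu^*_\tau(p)|^2\,\frac{dp}p.$$

By (c), these theorems contain Theorems A and C of [JP], whose interpolation of the array differs from ours by $O(1/n)$ uniformly. If $\mu$ has atoms, the expression $\chi-\mathcal H$ has no meaning, but $I$ does. Part (b) shows that the Belinschi–Bercovici formula [BB] for the atoms of $F^*$ holds for every compression of finite cost. This confirms a heuristic in [JP, §3]. Part (d) makes the uniqueness of the optimiser quantitative.

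**Corollary 3.** *Let $n\theta_n\to\infty$. Suppose the bottom row is random and independent of the weights, and its empirical measure satisfies an LDP in the weak topology with speed $\theta_nn^2$ and good rate $J$. Then $F^n$ satisfies the LDP with good rate $J(\mu_1)+I(F)$.*

*In particular, fix $\beta>0$ and give the bottom row the density proportional to $\prod_{i<j}|\lambda_i-\lambda_j|^\beta e^{-\beta n\sum\lambda_i^2/4}$. Then the rate is*
$$\frac12\int x^2\,d\mu_1-\chi[\mu_1]-\mathcal H[F]+\frac34$$
*if $\mu_1$ has a finite second moment, and $+\infty$ otherwise.*

For $\beta=2$ this is the GUE principle anticipated in [JP, §3.1]. The formula suggested there lacks the term $-\chi[\mu_1]$.

### 1.4 Method

We use no result of [JP]. The upper bound comes from an exact identity for Dirichlet weights. For the lower bound we tilt each weight according to its index, and we control the tilted dynamics by a weighted $L^1$ estimate.

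Several ideas are borrowed:

- Reversed relative entropy as the cost of Dirichlet weights appears in work on sum rules [GNR].
- Cauchy smoothing of paths is used in [GZ].
- Lemma 6 follows the weak convergence method [DE].
- Lemma 11 adapts the Crandall–Tartar principle [CT]. A comparison principle for the untilted periodic flow appears in [BP].

## 2. Preliminaries

For every compression,

$$\text{the }\mu_\tau\text{-mass of each half-line is nondecreasing in }\tau.\tag{3}$$

Convergence in $d$ is equivalent to weak convergence of $\mu_\tau$ for every $\tau$. By (3) and the theorems of Prokhorov and Arzelà–Ascoli, the compressions whose bottom measures lie in a given weakly compact set form a compact set.

Let $P_\varepsilon(x)=\varepsilon/(\pi(x^2+\varepsilon^2))$. A superscript $\varepsilon$ denotes convolution with $P_\varepsilon$ in $x$. Arguments of Cauchy transforms are taken in $[-\pi,0]$.

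We can write $G_\xi=e^{-\kappa(\xi)}\widehat G_\xi$, where
$$\widehat G_\xi(z)=\frac1z\exp\int(\mathbf 1_+-\xi)(x)\Big(\frac1{z-x}+\frac x{1+x^2}\Big)dx.\tag{4}$$
Here $\log\widehat G_\xi(z)$ is continuous and affine in $\xi$. The functional $\kappa$ is an increasing limit of nonnegative continuous affine functionals.

The next lemma is classical [Ke]; we recall the proof.

**Lemma 4.** *Formula (2) defines a bijection from $\{\kappa<\infty\}$ onto the probability measures, and its inverse is continuous. If $\kappa(\xi)<\infty$, then*
$$\arg G_\xi(x+i\varepsilon)=-\pi(1-\xi^\varepsilon(x)),\tag{5}$$
*and $\rho[\xi^\varepsilon]=\rho[\xi]^\varepsilon$ has density*
$$r^\varepsilon_\xi(x)=\pi^{-1}|G_\xi(x+i\varepsilon)|\sin\pi\xi^\varepsilon(x).\tag{6}$$
*Moreover*
$$\rho[\xi](\{a\})=\exp\Big(-\int\frac{|\mathbf 1_{x>a}-\xi(x)|}{|x-a|}\,dx\Big).\tag{7}$$

*Proof.* The imaginary part of the logarithm of (4) is the right side of (5). By monotone convergence, $y|\widehat G_\xi(iy)|\to e^{\kappa(\xi)}$ as $y\to\infty$. So if $\kappa(\xi)<\infty$, Nevanlinna's theorem shows that $e^{-\kappa(\xi)}\widehat G_\xi$ is the Cauchy transform of a probability measure.

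Conversely, the argument of such a transform $G$ is bounded and harmonic. It therefore has the form (5) for a unique $\xi\in X$. Then $G=c\,\widehat G_\xi$ with $c>0$, and $y|G(iy)|\to1$ forces $c=e^{-\kappa(\xi)}$.

Continuity of the inverse follows from (5) and the compactness of $X$. The Cauchy transform of $\rho^\varepsilon$ is $G(z+i\varepsilon)$, which gives the statement about smoothing. Finally, (2) gives
$$y|G_\xi(a+iy)|=\exp\Big(-\int|\mathbf 1_{x>a}-\xi|\frac{|x-a|}{(x-a)^2+y^2}\,dx\Big).$$
Letting $y\downarrow0$ proves (7). ∎

We call $\xi$ the *shift function* of $\rho[\xi]$.

Choose a sequence $\phi_1=0,\phi_2,\dots$ that is uniformly dense in the nonnegative continuous functions of compact support. Put
$$\Lambda_\phi(\nu,\rho)=\int\log(1+\phi)\,d\nu-\log\Big(1+\int\phi\,d\rho\Big),\qquad D_N=\max_{j\le N}\Lambda_{\phi_j}\ge0.$$
By the Donsker–Varadhan formula, $D_N(\nu,\rho)\uparrow D(\nu\|\rho)$ if $\rho$ is a probability measure. The same clearly holds if $\rho=0$.

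**Lemma 5.** *(i) The map $(\nu,\xi)\mapsto D_N(\nu,\rho[\xi])$ is lsc.*

*(ii) If $\Pi$ is a probability measure on $X$ with barycentre $\bar\xi$, then*
$$D(\nu\|\rho[\bar\xi])\le\int D(\nu\|\rho[\xi])\,\Pi(d\xi).$$

*Proof.* (i) Let $\xi_n\to\xi$. Pass to a subsequence along which $\kappa(\xi_n)$ converges in $[0,\infty]$; the limit is at least $\kappa(\xi)$. By (4), $G_{\xi_n}\to cG_\xi$ for some $c\in[0,1]$. Hence $\rho[\xi_n]\to c\rho[\xi]$ vaguely. So $\xi\mapsto\int\phi_j\,d\rho[\xi]$ is upper semicontinuous, which proves (i).

(ii) By (4), (6) and the concavity of $\log\sin$,
$$\log r^\varepsilon_{\bar\xi}(x)\ge\int\log r^\varepsilon_\xi(x)\,\Pi(d\xi),$$
where $r^\varepsilon_\xi=0$ if $\kappa(\xi)=\infty$. We now use Fubini's theorem, which applies because $v\log(v/r)\ge-r$, and then the data processing inequality:
$$D(\nu^\varepsilon\|\rho[\bar\xi]^\varepsilon)\le\int D(\nu^\varepsilon\|\rho[\xi]^\varepsilon)\,d\Pi\le\int D(\nu\|\rho[\xi])\,d\Pi.$$
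Let $\varepsilon\to0$ and use the lower semicontinuity of $D$. ∎

**Lemma 6.** *Let $F_n\to F$ and $N_n\to\infty$, and write $\xi_{n,\tau}=\partial_\tau F_n$. Let $\nu'_{n,\tau}$ be probability measures, measurable in $\tau$, which converge weakly to $\nu_\tau$ for each $\tau>0$. Then*
$$\liminf_n\int_0^1\tau\,D_{N_n}(\nu'_{n,\tau},\rho[\xi_{n,\tau}])\,d\tau\ge I(F).$$

*Proof.* Pass to a subsequence that attains the lower limit and along which $d\tau\,\delta_{\xi_{n,\tau}}$ converges weakly on $[0,1]\times X$. Write the limit as $d\tau\,\Pi_\tau$. For $p\in L^1(\mathbb R)$ and $s<t$,
$$\int_s^t\!\!\int p\,\xi_{n,\tau}\,dx\,d\tau=\int p\,\big(F_n(\cdot,t)-F_n(\cdot,s)\big)dx\longrightarrow\int_s^t\!\!\int p\,\xi_\tau\,dx\,d\tau.\tag{8}$$
So $\Pi_\tau$ has barycentre $\xi_\tau$ for a.e. $\tau$.

Fix $N$. Replacing $\nu'_{n,\tau}$ by $\nu_\tau$ changes $D_N$ by a bounded amount that tends to zero. By Lemma 5(i), the lower limit is therefore at least
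$$\int_0^1\tau\int D_N(\nu_\tau,\rho[\xi])\,\Pi_\tau(d\xi)\,d\tau.$$
Let $N\to\infty$ and apply Lemma 5(ii). ∎

In particular, $I$ is lsc and $I_\mu$ is a good rate function. Together with Lemma 4 and data processing, this gives
$$I(F^\varepsilon)\le I(F),\qquad\lim_{\varepsilon\to0}I(F^\varepsilon)=I(F).\tag{9}$$

## 3. The upper bound

Write $\theta=\theta_n$, and realise the weights as $w_i^k=\gamma^k_i/\sum_j\gamma^k_j$ with independent Gamma$(\theta)$ variables. Let $\nu^{(k)}$ be the empirical probability measure of $\lambda^k$, and let $\rho^{(k)}=\sum_iw_i^k\delta_{\lambda_i^k}$. By (1) and (2),
$$\rho[\partial_\tau F^n]=\rho^{(k)}\qquad\text{for }(k-1)/n<\tau<k/n.$$

For $c_i\ge0$, compute $\mathbb E\exp(-\sum c_i\gamma_i^k)$ in two ways: directly, and using the independence of $w^k$ and $\sum_i\gamma_i^k$. This gives the classical identity
$$\mathbb E\Big(1+\sum_ic_iw^k_i\Big)^{-\theta k}=\prod_i(1+c_i)^{-\theta}.$$
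Thus $\exp(\theta k\Lambda_\phi(\nu^{(k)},\rho^{(k)}))$ has conditional mean 1 given $w^n,\dots,w^{k+1}$. Put
$$N_n=\lceil n\theta\rceil,\qquad A_n=\frac1{n^2}\sum_{k=1}^nk\,D_{N_n}(\nu^{(k)},\rho^{(k)}).$$
Bound each maximum of exponentials by their sum, and condition successively. Since $n\theta\to\infty$,
$$\mathbb E\,e^{\theta n^2A_n}\le N_n^{\,n}=e^{o(\theta n^2)}.\tag{10}$$

Let $C\subset\mathcal C$ be closed. Let $a_n$ be the infimum of $A_n$ over arrays with the given bottom row and with $F^n\in C$. Any sequence of such arrays has a subsequence converging to some $F\in C\cap\mathcal C_\mu$. Along it, $\liminf A_n\ge I(F)$ by Lemma 6. Hence $\liminf a_n\ge\inf_CI_\mu$. By (10) and Markov's inequality,
$$\limsup_n\frac1{\theta n^2}\log\mathbb P(F^n\in C)\le-\inf_CI_\mu.$$

Taking $C=\mathcal C$ shows that $I$ has a zero in $\mathcal C_\mu$, for every $\mu$.

## 4. The rate function

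### 4.1 Proof of Theorem 2(a)

Suppose $I(F)=0$, so that $\rho_\tau=\nu_\tau$ for a.e. $\tau$. The Cauchy transform of $\mu_\tau$ is
$$G(z,\tau)=-\int\frac{F(x,\tau)}{(z-x)^2}\,dx.$$
By (2), $G_\xi'/G_\xi=\int\xi(x)(z-x)^{-2}dx$. We obtain the Burgers equation $\partial_\tau G=-\partial_zG/G$ of [ST, JP]. Its right side is continuous on $\mathbb C^+\times(0,1]$, so $G$ is $C^1$ there.

The function $G$ is constant along solutions of $\dot z=1/G$. These solutions are therefore straight lines. They stay in $\mathbb C^+$ as $\tau$ increases, since $\operatorname{Im}(1/G)>0$. Hence
$$G(z,\tau)=G(\omega(z),1),\qquad\omega(z)=z+\frac{1-\tau}{G(z,\tau)}.\tag{11}$$
For large $z$ in a cone about the imaginary axis, and with $G=G(z,\tau)$, this says
$$R_\mu(G)=\omega-1/G=z-\tau/G=R_{\nu_\tau}(G/\tau).$$
The R-transform determines a measure [BV], so $F=F^*$. A zero exists by Section 3, and (a) follows. ∎

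**Lemma 7.** *If the support of $\mu$ is unbounded above (or below), so is that of $\mu_\tau^*$ for every $\tau>0$.*

*Proof.* Suppose $\mu^*_\tau((K,\infty))=0$. Then $G(\cdot,\tau)$ is analytic, positive and decreasing on $(K,\infty)$. So $\omega$ is real and analytic there, with $\omega'\ge1$, and it maps $(K,\infty)$ onto a half-line $(K',\infty)$. Inverting $\omega$ locally in (11) shows that $G(\cdot,1)$ extends analytically across $(K',\infty)$ with real values. Hence $\mu((K',\infty))=0$. The other side is symmetric. ∎

### 4.2 Proof of Theorem 2(b)

The function $\alpha(\tau)=\mu_\tau(\{a\})$ is 1-Lipschitz, and
$$\alpha(t)-\alpha(s)=\lim_{\eta\downarrow0}\int_s^t\frac1\eta\int_0^\eta\big(\xi_u(a+y)-\xi_u(a-y)\big)\,dy\,du.$$
Suppose $\alpha>0$ on $(s,t)$. Since $I(F)<\infty$, we have $\rho_u(\{a\})>0$ for a.e. $u\in(s,t)$. For such $u$ the integral in (7) is finite, so the inner average above tends to 1. Thus $\alpha$ has slope 1 wherever it is positive. This gives $\alpha(\tau)=(\alpha(1)-1+\tau)_+$. ∎

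### 4.3 Proof of Theorem 2(c)

*Step 1: the identity for $F^\varepsilon$.* By Tonelli's theorem,
$$\int_0^1\kappa(\xi_u)\,du=\frac12\int\log(1+x^2)\,d\mu<\infty.$$
Put $\ell_u(x)=-\log|G_{\xi_u}(x+i\varepsilon)|$. At $z=x+i\varepsilon$, the kernel in (4) has $L^1$ norm $O_\varepsilon(\log(2+|x|))$. Therefore
$$|\ell_u(x)|\le\kappa(\xi_u)+C_\varepsilon\log(2+|x|).\tag{12}$$
Integrating the logarithm of (2) in $u$, and then integrating by parts, gives
$$\int_0^t\ell_u(x)\,du=\int\log|x+i\varepsilon-y|\,\mu_t(dy)=\int\log|x-y|\,\mu_t^\varepsilon(dy).$$
So $\mathcal E(t)=\iint\log|x-y|\,d\mu^\varepsilon_t\,d\mu^\varepsilon_t$ satisfies
$$\mathcal E(t)-\mathcal E(s)=\int_s^t\!\!\int\ell_u\,d(\mu_s^\varepsilon+\mu_t^\varepsilon)\,du.$$
By (3) and (12), the map $t\mapsto\int\ell_u\,d\mu_t^\varepsilon$ is continuous and is bounded in absolute value by $\kappa(\xi_u)+C$. Summing over partitions whose mesh tends to zero, we get
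$$\mathcal E(1)-\mathcal E(\tau)=2\int_\tau^1\!\!\int\ell_u\,d\mu_u^\varepsilon\,du.$$

Let $v_u$ be the density of $\mu_u^\varepsilon$. By (6),
$$uD(\nu_u^\varepsilon\|\rho_u^\varepsilon)=\int\big(\Sigma(v_u,\xi^\varepsilon_u)+v_u\ell_u\big)\,dx+u-u\log u.$$
Consequently
$$\int_\tau^1uD(\nu_u^\varepsilon\|\rho_u^\varepsilon)\,du=\int_\tau^1\!\!\int\Sigma(v_u,\xi_u^\varepsilon)\,dx\,du+\frac{\mathcal E(1)-\mathcal E(\tau)}2+\int_\tau^1(u-u\log u)\,du.\tag{13}$$
At $\tau=0$ the last integral equals $3/4$. Hence $\mathcal H[F^\varepsilon]=\chi[\mu^\varepsilon]-I(F^\varepsilon)$.

*Step 2: the limit $\varepsilon\to0$.* We have $\mathcal E(1)=\iint\log|x-y+2i\varepsilon|\,d\mu\,d\mu$, so $\chi[\mu^\varepsilon]\downarrow\chi[\mu]$. In view of (9), it remains to show that $\mathcal H[F^\varepsilon]\to\mathcal H[F]$.

Let $\sigma_\tau$ be the sub-probability measure with density $\sin(\pi\xi_\tau)/(\pi(1+x^2))$. Then
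$$-\mathcal H[F]=\int_0^1\Big(\int\log\frac{d\mu_\tau}{d\sigma_\tau}\,d\mu_\tau-\int\log(1+x^2)\,d\mu_\tau-\tau\Big)d\tau.$$
The first term is a relative entropy of finite measures. It is bounded below and jointly weakly lsc. In particular $\mathcal H[F]$ is well defined and less than $+\infty$.

The measures $\sigma_\tau$ built from $F^\varepsilon$ converge in total variation to those built from $F$, since $\xi_\tau^\varepsilon\to\xi_\tau$ a.e. The second term for $F^\varepsilon$ is $\int\log((1+\varepsilon)^2+x^2)\,d\mu_\tau$, which converges uniformly in $\tau$. Fatou's lemma now gives $\limsup\mathcal H[F^\varepsilon]\le\mathcal H[F]$.

Conversely, if $\mathcal H[F]>-\infty$, Jensen's inequality for $\Sigma$ gives $\mathcal H[F^\varepsilon]\ge\mathcal H[F]$. ∎

## 5. Approximation

Call $F$ *regular* if $F=F_0^\varepsilon$ for some $\varepsilon>0$, where $I(F_0)<\infty$ and the bottom measure of $F_0$ has compact support. For regular $F$:

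- $F$ and $\partial_\tau F$ are Lipschitz in $x$, uniformly in $\tau$.
- $\partial_xF\ge c\tau/(1+x^2)$ for some $c>0$.
- The free compression of its bottom measure is $(F_0^*)^\varepsilon$, by (9) and Theorem 2(a). So it is regular too.

**Lemma 8.** *If $I(F)<\infty$, there are regular $F_m\to F$ with $\limsup I(F_m)\le I(F)$. The free compressions $F_m^*$ of their bottom measures converge to $F^*$.*

*Proof.* The last claim follows from compactness, lower semicontinuity and Theorem 2(a).

For the first claim, (9) and a diagonal argument allow two reductions. We may assume that $F$ has already been smoothed. It then suffices to approximate $F$ by compactly supported compressions. So assume that $\mu_t$ and $\rho_t$ have positive continuous densities $v_t$ and $r_t$.

We delete mass $\eta$ from each end of every row. Let $c=1-2\eta$ and $t=2\eta+c\tau$, and set
$$F_\eta(x,\tau)=c^{-1}\operatorname{median}\{0,\ F(x,t)-\eta,\ t-2\eta\}.$$
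This is a compactly supported compression, and $\|F_\eta-F\|_\infty=O(\eta)$.

Define $a<b$ by $F(a,t)=\eta$ and $F(b,t)=t-\eta$. The derivative $\partial_\tau F_\eta$ equals $0$, $\xi_t$ and $1$ on $(-\infty,a)$, $(a,b)$ and $(b,\infty)$ respectively. By (2), the Cauchy transform of $\rho[\partial_\tau F_\eta]$ is
$$G_{\xi_t}(z)\exp\Big(\int_{-\infty}^a\frac{\xi_t(y)}{z-y}\,dy+\int_b^\infty\frac{1-\xi_t(y)}{y-z}\,dy\Big).$$
On $(a,b)$ the exponential factor is analytic, real and at least 1. So $\rho[\partial_\tau F_\eta]$ has density at least $r_t$ there.

It follows that $c$ times the integrand of $I(F_\eta)$ is at most
$$\int_a^bv_t\log\frac{v_t}{tr_t}\,dx+(t-2\eta)\log\frac t{t-2\eta}\le tD(\nu_t\|\rho_t)-2\eta\log(2\eta)+2\eta.$$
Here we applied the log-sum inequality on the complement of $(a,b)$. Thus
$$I(F_\eta)\le c^{-2}\Big(I(F)+2\eta\log\frac e{2\eta}\Big),$$
and we let $\eta\to0$. ∎

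**Proof of Theorem 2(d).** By Lemma 8 and Fatou's lemma, we may assume that $F$ is regular. Put
$$S=\int_0^\infty|\hat\mu_\tau-\hat\mu^*_\tau|^2\,\frac{dp}p=-\iint\log|x-y|\,d(\mu_\tau-\mu_\tau^*)\,d(\mu_\tau-\mu_\tau^*).$$
Let $j(s)\ge0$ be the left side of (13) for the compression $(1-s)F^*+sF$. For this compression, $\mathcal E(1)$ does not depend on $s$, and $\mathcal E(\tau)$ is quadratic in $s$ with leading coefficient $-S$.

By (13) and the convexity of $\Sigma$, the function $f(s)=j(s)-Ss^2/2$ is convex. Since $f(0)=0$, we have $f(1)\ge f(s)/s\ge-Ss/2$ for all $s\in(0,1]$. Hence $I(F)\ge j(1)\ge S/2$. ∎

## 6. Stability of controlled compressions

**Lemma 9.** *Let two probability measures have distribution functions $\Phi_1\le\Phi_2$ and shift functions $\xi_1,\xi_2$. Then $\xi_2\le\xi_1$ a.e. on $\{\Phi_1=\Phi_2\}$.*

*Proof.* Put $u=\Phi_2-\Phi_1\ge0$. At a.e. zero $x$ of $u$, the function $u$ is differentiable, so $u(x+t)=o(|t|)$. At such a point,
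$$(G_{\xi_2}-G_{\xi_1})(x+i\eta)=-\int u(x+t)\,\frac{t^2-\eta^2+2it\eta}{(t^2+\eta^2)^2}\,dt.$$
The term $t^2$ in the numerator contributes a nonpositive real number. The other terms contribute $o(1)$ as $\eta\downarrow0$, by the substitution $t=\eta s$ and dominated convergence.

Both transforms have finite nonzero boundary values a.e. We have shown that these values differ by a nonpositive real number. In the closed lower half-plane, the argument is nondecreasing along horizontal lines. The claim follows from (5). ∎

**Definition 10.** A *control* is a bounded measurable function $g_\tau(q)\ge0$ on $(0,1)^2$ with $\int_0^1g_\tau(q)\,dq=1$. Put $M_\tau(q)=\int_0^qg_\tau$. A compression $F$ is *driven by $g$ on $[\delta,1]$* if, for a.e. $\tau\in[\delta,1]$, the measure $\rho_\tau$ has distribution function
$$\Phi_\tau(x)=M_\tau\big(F(x,\tau)/\tau\big).$$

The next estimate uses information about the control only in the tails.

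**Lemma 11.** *Let $F$ and $F'$ be driven by the same control on $[\delta,1]$, and let $T>0$. Suppose that for a.e. $\tau\in[\delta,1]$:*

1. *$|\Phi_\tau-\Phi'_\tau|\le3|F-F'|/\tau$ on $\{|x|>T\}$;*
2. *each of $\rho_\tau$ and $\rho_\tau'$ gives mass at most $1/8$ to $\{|x|>T\}$.*

*Put $L=4T$ and*
$$\Delta(\tau)=\int|F-F'|(x,\tau)\,\frac{L\,dx}{L^2+x^2}.$$
*Then $\Delta(\tau)\le\tau^{-6}\Delta(1)$ on $[\delta,1]$.*

*Proof.* Fix $\tau$ and drop it from the notation. Let $\xi^\pm$ and $G^\pm$ be the shift functions and Cauchy transforms associated with
$$\Phi^+=\max(\Phi,\Phi'),\qquad\Phi^-=\min(\Phi,\Phi').$$
Since $M$ is nondecreasing, on $\{F\ge F'\}$ we have $\Phi^+=\Phi$ and $\Phi^-=\Phi'$. Lemma 9 gives $\xi^+\le\xi$ and $\xi'\le\xi^-$ a.e. on that set. The symmetric statement holds on $\{F\le F'\}$. Therefore
$$\partial_\tau|F-F'|\ge\xi^+-\xi^-\qquad\text{a.e.}$$

Let $G^s=(1-s)G^-+sG^+$ and $\zeta_s=iL\,G^s(iL)$. Integration by parts gives
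$$(G^+-G^-)(iL)=\int\frac{|\Phi-\Phi'|(y)}{(L+iy)^2}\,dy.$$
The function $\Delta$ is Lipschitz. By (5), for a.e. $\tau$,
$$\frac{d\Delta}{d\tau}\ge\arg G^+(iL)-\arg G^-(iL)=\int_0^1\!\!\int|\Phi-\Phi'|(y)\operatorname{Re}\frac L{\zeta_s(L+iy)^2}\,dy\,ds.\tag{14}$$

By hypothesis 2, the measure $\rho^s$ with transform $G^s$ gives mass at most $1/4$ to $\{|y|>T\}$. So
$$|\zeta_s-1|\le\int\min(1,|y|/L)\,d\rho^s\le\frac12.$$
In particular $|\zeta_s|\ge1/2$ and $|\arg\zeta_s|\le\pi/6$.

For $|y|\le T$, the kernel in (14) is positive, since $\pi/6+2\arctan(1/4)<\pi/2$. For $|y|>T$, it is at least $-2L/(L^2+y^2)$. Hypothesis 1 now gives $d\Delta/d\tau\ge-6\Delta/\tau$. So $\tau^6\Delta(\tau)$ is nondecreasing. ∎

## 7. The lower bound

### 7.1 Construction of a control

The *cost* of a control is
$$\int_0^1\tau\,e(\tau)\,d\tau,\qquad e(\tau)=-\int_0^1\log g_\tau(q)\,dq\ge0.$$

**Proposition 12.** *Let $F\in\mathcal C_\mu$ with $I(F)<\infty$, and let $0<\delta<1$. There is a control $g$, equal to 1 for $\tau<\delta$ and of cost at most $I(F)+\delta$, such that every $F'\in\mathcal C_\mu$ driven by $g$ on $[\delta,1]$ satisfies $d(F',F)\le10\delta$.*

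*Proof.* Take $F_m$ and $F_m^*$ from Lemma 8. Their common bottom measures $\mu_{m,1}$ converge weakly to $\mu$.

*Step 1: make the tails free.* Choose a smooth function $\psi$ with $0\le\psi'\le1$, with $\psi=0$ on $[-\delta,\delta]$, and with $|\psi(u)-u|\le2\delta$. Put
$$\tilde F_m=F^*_m+\psi(F_m-F_m^*),\qquad\check F_m=F_m-\psi(F_m-F_m^*).$$
Their gradients are convex combinations of $\nabla F_m$ and $\nabla F^*_m$ with complementary weights. So both are compressions of $\mu_{m,1}$, and
$$\Sigma(\nabla\tilde F_m)+\Sigma(\nabla\check F_m)\le\Sigma(\nabla F_m)+\Sigma(\nabla F_m^*).$$
The measure $\mu_{m,1}$ has a finite logarithmic moment and finite free entropy. Theorem 2(c) therefore gives $I(\tilde F_m)+I(\check F_m)\le I(F_m)$. In particular,
$$I(\tilde F_m)\le I(F_m),\qquad\|\tilde F_m-F_m\|_\infty\le2\delta.\tag{15}$$

By tightness, choose $K\ge1$ with $\mu_{m,1}(|x|\ge K)\le\delta$ for all $m$. By (3), $|F_m-F_m^*|\le\delta$ for $|x|\ge K$. Hence $\tilde F_m=F_m^*$ there.

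*Step 2: the control of $\tilde F_m$.* Fix $m$, and mark the objects attached to $\tilde F_m$ and $F_m^*$ with a tilde and a star. By (2),
$$G_{\tilde\xi_\tau}=G_{\xi^*_\tau}e^{U_\tau},\qquad U_\tau(z)=\int_{-K}^K\frac{\xi^*_\tau(y)-\tilde\xi_\tau(y)}{z-y}\,dy.$$
The numerator is supported in $[-K,K]$ and is Lipschitz on $\mathbb R$, uniformly in $\tau$. So $U_\tau$ is continuous up to $\mathbb R$ and bounded uniformly in $\tau$. For real $x$ with $|x|\ge2K$, it is real and $|U_\tau(x)|\le\log3$.

For a.e. $\tau$, the function $G_{\xi_\tau^*}$ is the Cauchy transform of $\nu_\tau^*$. By regularity, it is continuous up to $\mathbb R$ and bounded uniformly in $\tau$. Also, the density of $\tilde\nu_\tau$ is positive, and it is bounded below on $[-2K,2K]$ uniformly in $\tau$.

It follows that $\tilde\rho_\tau=h_\tau\tilde\nu_\tau$, where $h$ is bounded by a constant depending on $m$, and
$$h_\tau(x)=e^{U_\tau(x)}\le3\qquad\text{for }|x|\ge2K.$$

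For $\tau\ge\delta$, let $g_\tau$ be the composition of $h_\tau$ with the quantile function of $\tilde\nu_\tau$. For $\tau<\delta$, put $g_\tau=1$. Then $\tilde F_m$ is driven by $g$ on $[\delta,1]$. Since $e(\tau)=D(\tilde\nu_\tau\|\tilde\rho_\tau)$ on $[\delta,1]$, the cost of $g$ is at most $I(\tilde F_m)$. Moreover,
$$g_\tau(q)\le3\quad\text{if}\quad\tau q\le\mu^*_{m,\tau}((-\infty,-2K])\quad\text{or}\quad\tau(1-q)\le\mu^*_{m,\tau}([2K,\infty)).\tag{16}$$

*Step 3: stability, uniformly in $m$.* There is a $T\ge2K$ such that, for all large $m$,
$$\mu((-\infty,-T])\le\mu^*_{m,\delta}((-\infty,-2K]),\qquad\mu([T,\infty))\le\mu^*_{m,\delta}([2K,\infty)).\tag{17}$$
Consider the second inequality. If the support of $\mu$ is bounded above, its left side vanishes for large $T$. Otherwise, Lemmas 7 and 8 give
$$\liminf_m\mu^*_{m,\delta}([2K,\infty))\ge\mu^*_\delta((2K,\infty))>0,$$
and again any large $T$ works. The first inequality is symmetric. By tightness, we may enlarge $T$ so that $\mu$ and all the $\mu_{m,1}$ give mass at most $\delta/24$ to $\{|x|\ge T\}$.

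Let $F'\in\mathcal C_\mu$ be driven by $g$ on $[\delta,1]$, and let $\tau\ge\delta$. By (3) and (17), for $x\le-T$ both $F'(x,\tau)/\tau$ and $\tilde F_m(x,\tau)/\tau$ lie in the first range of $q$ in (16). For $x\ge T$ both lie in the second range. This gives hypothesis 1 of Lemma 11. It also bounds the masses in hypothesis 2 by $3\delta/(24\tau)\le1/8$.

For $\tau\le\delta$ we have trivially $|F'-\tilde F_m|\le\delta$. Lemma 11 therefore gives
$$d(F',\tilde F_m)\le\max\Big\{\pi\delta,\ \delta^{-6}\int|F-F_m|(x,1)\,\frac{L^2\,dx}{L^2+x^2}\Big\}.$$
Since $L=4T$ does not depend on $m$, the integral tends to zero. With (15), we get $d(F',F)\le3\pi\delta+o(1)$, uniformly in $F'$. The control obtained from any sufficiently large $m$ has the required properties. ∎

### 7.2 Tilting

Fix $F$, $\delta$ and $g$ as in Proposition 12. Let $a_i^k$ be the average of $g$ over the cell
$$\Big(\frac{k-1}n,\frac kn\Big)\times\Big(\frac{i-1}k,\frac ik\Big).$$
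Then $0<a_i^k\le\|g\|_\infty$ and $\sum_ia_i^k=k$. Under a new law $\mathbb Q$, let the $\gamma_i^k$ be independent, with $\gamma_i^k/a_i^k$ distributed as Gamma$(\theta)$. By Jensen's inequality,
$$D(\mathbb Q\|\mathbb P)=\theta\sum_{k,i}(a_i^k-1-\log a_i^k)\le\theta n^2\int_0^1\Big(\tau+\frac1n\Big)e(\tau)\,d\tau\le\theta n^2\big(I(F)+\delta+o(1)\big).\tag{18}$$
In the last step we used that $e$ vanishes on $(0,\delta)$ and is therefore integrable.

With $k=\lceil n\tau\rceil$, put
$$W^n_\tau(q)=\sum_{i\le kq}w_i^k,\qquad Z_n=\int_0^1\|W^n_\tau-M_\tau\|_\infty\,d\tau.$$

*Claim 1: $Z_n\to0$ in $\mathbb Q$-probability.*

The variable $(\theta k)^{-1}\sum_{i\le kq}\gamma_i^k$ has variance at most $\|g\|_\infty^2/(\theta k)$, which tends to zero. Its mean is
$$n\int_{(k-1)/n}^{k/n}M_s(\lfloor kq\rfloor/k)\,ds.$$
By Lebesgue differentiation, for a.e. $\tau$ this tends to $M_\tau(q)$ for all rational $q$. Dividing by the variable with $q=1$ shows that $W^n_\tau(q)\to M_\tau(q)$ in probability. The convergence is uniform in $q$, because $W^n_\tau$ is monotone and $M_\tau$ is continuous. Bounded convergence proves the claim.

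*Claim 2: if $Z_n\to0$ and $F^n\to F'$ along a sequence of realisations, then $F'$ is driven by $g$.*

Pass to a subsequence along which $\|W^n_\tau-M_\tau\|_\infty\to0$ for a.e. $\tau$. The distribution function of $\rho^{(k)}$ is $W^n_\tau$ composed with that of $\nu^{(k)}$. So $\rho^{(k)}$ converges weakly to the probability measure with distribution function $M_\tau(F'(\cdot,\tau)/\tau)$. By Lemma 4, $\partial_\tau F^n$ converges in $X$ to the shift function of this measure. By (8), that shift function equals $\partial_\tau F'$ for a.e. $\tau$. This proves the claim.

By compactness, Claim 2 and Proposition 12, there is an $\eta>0$ such that, for large $n$, the event $\{Z_n\le\eta\}$ is contained in
$$B_n=\{d(F^n,F)<11\delta\}.$$
Claim 1 then gives $\mathbb Q(B_n)\to1$. We use the standard entropy inequality
$$\log\mathbb P(B_n)\ge-\frac{D(\mathbb Q\|\mathbb P)+\log2}{\mathbb Q(B_n)}.$$
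With (18), it yields
$$\liminf_n\frac1{\theta n^2}\log\mathbb P\big(d(F^n,F)<11\delta\big)\ge-I(F)-\delta.$$
Since $\delta$ is arbitrary, this proves the lower bound and completes the proof of Theorem 1(a). ∎

## 8. The remaining statements

### 8.1 Proof of Theorem 1(b)

Suppose that, along some subsequence, arrays with the given bottom rows satisfy $F^n\to F$ in $d$, where $I(F)<\infty$. We claim that the convergence is uniform.

Let $\mu^n_\tau$ denote the measures of $F^n$. Their atoms are 1-Lipschitz in $\tau$, and $\mu_1^n(\{a\})\to\mu(\{a\})$ by hypothesis. By Theorem 2(b),
$$\liminf_n\mu^n_\tau(\{a\})\ge(\mu(\{a\})-1+\tau)_+=\mu_\tau(\{a\}).$$
Weak convergence gives the matching upper bound. Weak convergence together with convergence of all atoms implies uniform convergence of distribution functions. The Lipschitz bound in $\tau$ then gives $\|F^n-F\|_\infty\to0$, as claimed.

For the lower bound, take a uniform ball about some $F$ with $I_\mu(F)<\infty$. By the claim, for large $n$ it contains every array in a sufficiently small $d$-ball about $F$. So part (a) applies.

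For the upper bound, repeat Section 3 with a uniformly closed set $C$. If $F^n\in C$, $F^n\to F$ in $d$, and $A_n$ is bounded, then $I(F)<\infty$ by Lemma 6. The claim gives $F\in C$. So again $\liminf a_n\ge\inf_CI_\mu$. ∎

### 8.2 Proof of Corollary 3

Fix $F$, a ball about $F$, and an error tolerance. The bounds of Theorem 1(a) for this ball hold within the tolerance, for large $n$, uniformly over bottom rows in some weak neighbourhood of $\mu_1$. Otherwise we could find a sequence of bottom rows converging to $\mu_1$ that violates Theorem 1(a).

Condition on the bottom row and use the lower semicontinuity of $I$ and $J$. This gives
$$\lim_{\delta\to0}\lim_{n\to\infty}\frac1{\theta n^2}\log\mathbb P\big(d(F^n,F)<\delta\big)=-J(\mu_1)-I(F),$$
where the inner limit may be either the upper or the lower limit. Hence the weak LDP holds [DZ, Theorem 4.1.11].

A sequence satisfying an LDP with good rate on a Polish space is exponentially tight [DZ, Exercise 4.1.10]. So the bottom measures are exponentially tight. By the compactness statement in Section 2, so is $F^n$. The full LDP follows.

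In the Gaussian case, the theorem of Ben Arous and Guionnet ([BG]; see [AGZ, Theorem 2.6.1]) gives the LDP for the bottom row, with speed $\theta n^2$ and rate
$$J(\mu)=\frac12\int x^2\,d\mu-2\chi[\mu]+\frac34.$$
Now apply Theorem 2(c). ∎

### 8.3 The condition $n\theta_n\to\infty$ is needed

This is consistent with [BCG], and it can be checked directly. Suppose $n\theta_n\le c$ along a subsequence. Take bottom rows with entries $\pm1$ in asymptotically equal proportions.

Let $S_k=\sum_i(\lambda_i^k)^2$, and let $m_1,m_2$ be the first two moments of $\rho^{(k)}$. Expanding (1) at infinity gives
$$S_{k-1}=S_k-2m_2+m_1^2.$$
Given $\lambda^k$, the Dirichlet covariances give $\mathbb E\,m_2=S_k/k$ and $\mathbb E\,m_1^2\ge bS_k/k$, where $b=1/(c+1)$. Iterating, for $0<\tau<1$ we obtain
$$\liminf_n\frac1n\,\mathbb E\,S_{\lfloor\tau n\rfloor}\ge\tau^{2-b}>\tau^2=\int x^2\,d\mu_\tau^*.$$
All entries lie in $[-1,1]$, so $F^n$ does not converge in probability to $F^*$. Hence no LDP with rate $I_\mu$ holds at any speed tending to infinity.
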